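\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\proj}{\operatorname{Proj}}
\newcommand{\sym}{\operatorname{Sym}}
\newcommand{\proof}{\noindent{\em Proof: }}
\newcommand{\qed}{\mbox{Q.E.D.}\medskip}

\title{Quasi-polynomiality of stretching functions\\
via restriction to an open set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This article concerns the structure theorem for stretching functions in
Mulmuley's {\em Geometric Complexity Theory VI}. It says that the stretching
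functions of the plethysm and other structural constants are
quasi-polynomials, that they are Hilbert functions of rings with rational
singularities, and that their generating functions have a positive form.
We give a simpler proof, in full generality, that does not invoke the
theorems of Boutot and Flenner--Watanabe. The steps are as follows.

First, we obtain quasi-polynomiality directly from the definition of rational
singularities, by restricting one \v{C}ech cocycle to an open set.

Second, we show that the same move, with the semistable locus as the open set,
yields the rational singularities. This needs no duality,
Grauert--Riemenschneider vanishing, stratification or induction.

Finally, for the plethysm constant we derive quasi-polynomiality and positivity
from a computation with polynomials modulo $p$. In this case the entire theorem
is proved without any vanishing theorem.
\end{abstract}

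\section{Introduction}

The article \cite{GCT6} proposes to decide nonvanishing of structural
constants in representation theory by saturated integer programming.
The hypotheses of that proposal can be formulated only once the stretching
functions of these constants are known to be quasi-polynomials, for all values
of the stretching parameter and not just the large ones. The theorem that
guarantees this is our subject.

\subsection{The structural constants}

The prototype is the {\em plethysm constant} $a_{\lambda,\mu}^\pi$, the
multiplicity of $V_\pi(H)$ in $V_\lambda(G)$ for $H=GL_m(\C)$ and
$G=GL(V_\mu(H))$. Its stretching function is
$n\mapsto a_{n\lambda,\mu}^{n\pi}$.

The general setting is the following. Let $R=\oplus_{j\ge0}R_j$, with $R_0=\C$,
be a finitely generated normal domain such that $\spec(R)$ has rational
singularities. Let a reductive group $H$ act on $R$ rationally, preserving
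degrees. Let $V_\pi$ be the irreducible representation of the identity
component $H_0$ with highest weight $\pi$. When $H\neq H_0$ we assume, with
\cite{GCT6}, that this action has been extended to $H$. Then
$V_{n\pi}\subseteq\sym^nV_\pi$ is an $H$-module as well. Fix $d\ge1$, and let
\[
f(n)=\mbox{the multiplicity of $V_{n\pi}$ in $R_{nd}$},\qquad
F(t)=\sum_{n\ge0}f(n)t^n .
\]
The subgroup restriction problem for a homomorphism $H\to G$ is the case
$R=\oplus_nV_{n\lambda}(G)$, $d=1$ (cf.\ Section~\ref{srings}). It includes the
plethysm, Kronecker and Littlewood--Richardson problems.

\subsection{Quasi-polynomiality and positivity}

The following is Theorem 4.1.1 of \cite{GCT6}. Theorems 1.6.1, 3.4.1 and 3.5.1
there are special cases of it.

\begin{theorem}\label{tmain}
Suppose $f(n)\ne0$ for some $n\ge1$.

\noindent (a) (Rationality) $F(t)$ is a rational function.

\noindent (b) (Quasi-polynomiality) $f(n)$ is a quasi-polynomial on the whole
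range $n\ge0$.

\noindent (c) (Canonical rings) The graded algebras
$S=\oplus_nR_{nd}\otimes V_{n\pi}^*$ and $T=S^H$ are normal, their spectra have
rational singularities, and $f(n)=\dim T_n$.

\noindent (d) (Positivity) If $k$ is the degree of the quasi-polynomial $f$, then
\[
F(t)=\frac{h_0+h_1t+\cdots+h_et^e}{\prod_{j=0}^{k}(1-t^{a_j})},
\]
with positive integers $a_j$, nonnegative integers $h_i$, $h_0=1$, and
$e<\sum_ja_j$.
\end{theorem}

\begin{remark}\rm
We have corrected two slips in the original statement.

(1) If $f(n)=0$ for all $n\ge1$, then $T=\C$ and $F(t)=1$. Parts (a) and (c)
still hold, and (b) holds for $n\ge1$, but not at $n=0$.

(2) In \cite{GCT6} the numerator in (d) is printed with $e=k$, which is not
always possible. For $\lambda=(2)$, $\mu=(5)$, $\pi=(5,5)$, the number $f(n)$
counts invariants of degree $2n$ of the binary quintic. Classically,
$F(t)=(1+t^9)/((1-t^2)(1-t^4)(1-t^6))$, so $k=2$. The pole at $\sqrt{-1}$ forces
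some $a_j$ to be divisible by $4$, whence $e=\sum a_j-3\ge3$.
\end{remark}

\subsection{Earlier proofs and the basic plan}

The proof in \cite{GCT6}, which follows an argument of Brion, applies Boutot's
theorem \cite{boutot} three times to get (c). It then deduces (b) from the
theorem of Flenner and Watanabe \cite{flenner,watanabe} on graded rational
singularities. The difficulty lies in these two results.

Boutot's proof combines an induction by hyperplane sections with formal
duality and Grauert--Riemenschneider vanishing; cf.\ the exposition in
\cite{greb}. The shortest proof known to us is via the splitting criterion of
Kov\'acs \cite{kovacs}, which needs Grothendieck duality and the same vanishing
theorem. Teleman \cite{teleman} gives another, by computing cohomology with
supports along the Kirwan--Ness strata. For subgroup restriction, (b) also
follows from ``quantization commutes with reduction'' \cite{ms}, for which
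there is a combinatorial approach \cite{sv}.

Our plan is shown in Figure~\ref{fplan}. We pull a cohomology class back to a
resolution $Z$, where it dies by the definition of rational singularities. We
then restrict to an open subset $Z^\circ$ over which the class can be recovered
by averaging. The complement of $Z^\circ$ is never examined. The work of the
earlier proofs goes into controlling such a complement, and this is the work
that disappears.

\begin{figure}[h]
\[
\begin{array}{ccc}
\fbox{a class on the quotient} & \longrightarrow &
\fbox{its pullback to $Z$, which is zero}\\[4pt]
\uparrow\mbox{ averaging} & & \downarrow\mbox{ restriction}\\[4pt]
\fbox{the class is recovered on $Z^\circ$} & \longleftarrow &
\fbox{its pullback to $Z^\circ$, which is zero}
\end{array}
\]
\caption{The plan for proving (b) and (c)}\label{fplan}
\end{figure}

Several ingredients are borrowed. The rings $S$ and $T$ are those of Brion and
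Mulmuley. Pulling back to a resolution and averaging is a step of Boutot's
proof. The behaviour of fractions of nonnegative degree on a blow-up underlies
\cite{flenner,watanabe}. Quotients of an equivariant resolution, and products
with an auxiliary projective variety, occur in \cite{teleman}.
Lemma~\ref{lsurj} is well known; cf.\ \cite{kovacs,bhatt}. The statements of
Propositions~\ref{pquasi} and \ref{prat} are also known. Our contribution is
their direct proofs; in particular, we have not seen the proof of
Proposition~\ref{prat} elsewhere.

For (d) in general we use, as \cite{GCT6} does, the textbook fact that rational
singularities are Cohen--Macaulay. This is the only place where a Kodaira-type
theorem lies in the background. For the plethysm constant we remove it too.

\subsection{Organization of the paper}

Section~\ref{sprelim} lists the results that we quote. Section~\ref{squasi}
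contains the complete proof of Theorem~\ref{tmain}. Section~\ref{selem} gives
the elementary treatment of the plethysm constant. Section~\ref{sip}, which is
independent of the rest, records a short proof of the algorithmic theorem of
\cite{GCT6}.

\subsection{Notation}

Varieties are irreducible and quasi-projective over $\C$. A {\em resolution} is
a projective birational morphism with smooth source. We abbreviate
$H^i(X,\cO_X)$ to $H^i(X)$. An affine variety $X$ has {\em rational
singularities} if it is normal and $H^i(Z)=0$ for all $i>0$, for some
resolution $Z\to X$. By $\PP(V)$ we mean the space of lines in $V$, and by
h.s.o.p.\ a homogeneous system of parameters.

\section{Preliminaries}\label{sprelim}

Besides elementary sheaf cohomology \cite{hartshorne}, we use the following.

\medskip\noindent{\bf (P1) Resolution} \cite{hironaka,kollar}.
Every variety has a resolution. If an algebraic group acts, the resolution can
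be obtained by successively blowing up invariant centres. If $X$ is smooth, or
has rational singularities, then for every resolution $\rho:Z\to X$ and every
open $U\subseteq X$ the pullback $H^i(U)\to H^i(\rho^{-1}U)$ is bijective.

\medskip\noindent{\bf (P2) Averaging} \cite[Chapter 1]{mfk}.
If a reductive group $G$ acts rationally on a finitely generated algebra $A$,
then $A^G$ is finitely generated, and the Reynolds operator $A\to A^G$ is an
$A^G$-linear retraction.

Suppose $A$ is graded. Let $Z^\circ\subseteq\proj(A)$ be the open set where some
homogeneous invariant of positive degree is nonzero. The natural map
$q:Z^\circ\to\proj(A^G)$ is affine, $(q_*\cO)^G=\cO$, and every invariant
morphism out of $Z^\circ$ factors through $q$. The Reynolds operator splits
$\cO\to q_*\cO$, so $q^*$ is injective on every $H^i$. The same injectivity
holds for the quotient of a quasi-projective scheme by a finite group.

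\medskip\noindent{\bf (P3) Borel--Weil--Bott} \cite{bott}.
Let $\Phi\subseteq\PP(V_\pi)$ be the closed $H_0$-orbit. For $n\ge0$ we have
$H^0(\Phi,\cO(n))=V_{n\pi}^*$, and $H^i(\Phi,\cO(n))=0$ for $i>0$.

\medskip\noindent{\bf (P4)} \cite[Theorem 5.10]{km}.
Rational singularities are Cohen--Macaulay. This is needed only for (d).

\section{Quasi-polynomiality and canonical rings}\label{squasi}

Theorem~\ref{tmain} rests on two propositions. In both, $B$ is a finitely
generated domain such that $X=\spec(B)$ has rational singularities.

\begin{prop}\label{pquasi}
Let $T\subseteq B$ be a finitely generated subalgebra admitting a $T$-linear
retraction $\sigma:B\to T$. Suppose $T=\oplus_{n\ge0}T_n$ is graded, with
$T_0=\C\neq T$. Then $\dim T_n$ is a quasi-polynomial for $n\ge0$.
\end{prop}

\begin{prop}\label{prat}
If a reductive group $G$ acts on $X$, then $Q=\spec(B^G)$ has rational
singularities.
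\end{prop}

\subsection{The rings associated with a structural constant}\label{srings}

\noindent{\em Proof of Theorem~\ref{tmain}:}
Let $\Phi$ be as in (P3). Being the only closed $H_0$-orbit, it is $H$-stable.
Let $E=\{(\ell,v):v\in\ell\}\subseteq\Phi\times V_\pi$. Then
$H^i(E)=\oplus_{n\ge0}H^i(\Phi,\cO(n))$. Hence $H^0(E)$ is the ring
$C=\oplus_nV_{n\pi}^*$, and $H^i(E)=0$ for $i>0$.

The map $E\to V_\pi$ is projective and is an embedding off the zero section.
So $E\to\spec(C)$ is a resolution, and $\spec(C)$ has rational singularities.
The same argument shows that $\oplus_nV_{n\lambda}(G)$ is an admissible choice
of $R$.

Put $B=R\otimes C$. Multiply $E$ by a resolution of $\spec(R)$. The K\"unneth
formula then shows that $\spec(B)$ has rational singularities. Let $z\in\C^*$
act on $R_j\otimes C_n$ by $z^{j-nd}$. Then
\[ S=B^{\C^*},\qquad T=B^{\C^*\times H}, \]
and $\dim T_n=f(n)$ by Schur's lemma. Now (b), and with it (a), follows from
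Proposition~\ref{pquasi}, and (c) from Proposition~\ref{prat}.

By (c) and (P4), $T$ is a free module over the polynomial ring generated by an
h.s.o.p., say of degrees $a_0,\dots,a_k$. Let $h_i$ count the elements of degree
$i$ in a homogeneous basis. This gives the expression in (d), with $h_0=1$.
The pole at $t=1$ has order exactly $k+1$, and no pole has greater order, so $f$
has degree $k$. Finally, $e<\sum a_j$ by (b). \qed

Taking $\Phi\times\PP(W)$ in place of $\Phi$, for an $H$-module $W$, gives the
variant in \cite[Theorem 4.1.2]{GCT6}.

\subsection{Quasi-polynomiality}

\noindent{\em Proof of Proposition~\ref{pquasi}:}
Choose an h.s.o.p.\ $\theta_0,\dots,\theta_k$ of $T$ of a common degree $N$.
For nonempty $J\subseteq\{0,\dots,k\}$ put $\theta_J=\prod_{j\in J}\theta_j$.
Consider the graded \v{C}ech complex
\[ K^p=\bigoplus_{|J|=p+1}T[1/\theta_J]. \]

\begin{claim}
For $n\ge0$, the sequence $0\to T_n\to K^0_n\to K^1_n\to\cdots$ is exact.
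\end{claim}

\noindent{\em Proof of the claim:}
Let $\rho:Z\to X$ be a resolution of the blow-up of the ideal
$(\theta_0,\dots,\theta_k)B$. Let $Z_j$ be the open set where $\theta_j$
generates the pullback of this ideal. The $Z_j$ cover $Z$, and each
$\theta_i/\theta_j$ is regular on $Z_j$.

Any $a\in T[1/\theta_J]$ of degree $n\ge0$ is regular on
$Z_J=\cap_{j\in J}Z_j$. Indeed, $T$ is finite over $\C[\theta]$. So for $j\in J$
the element $a^N/\theta_j^n$, which has degree zero, is integral over the ring
generated by the $\theta_i/\theta_{j'}$ with $j'\in J$. As $n\geq 0$, it follows
that $a$ is integral over $\cO(Z_J)$, and $Z$ is normal.

Thus a cocycle $\alpha\in K^p_n$ defines a class in $H^p(Z)$. If $p=0$, then
$\alpha\in H^0(Z)=B$, and so $\alpha=\sigma(\alpha)\in T_n$.

If $p>0$, the class is zero. Restrict it to $Z^\circ=\rho^{-1}U$, where
$U\subseteq X$ is the union of the affine open sets $\{\theta_j\ne0\}$. The
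restriction is the pullback of the class of $\alpha$ in $H^p(U)$, which
therefore vanishes by (P1). That is, $\alpha=\delta\beta$ for a cochain $\beta$
with entries in the rings $B[1/\theta_J]$. Hence $\alpha=\delta\sigma(\beta)$,
and we may replace $\sigma(\beta)$ by its component of degree $n$. This proves
the claim.

\medskip
For $0\le r<N$, the finite $\C[\theta]$-module $\oplus_uT_{r+uN}$ defines a
coherent sheaf ${\cal F}_r$ on $\PP^k$. The \v{C}ech complex of ${\cal F}_r(u)$
is $K^\bullet_{r+uN}$. By the claim,
\[ \dim T_{r+uN}=\chi(\PP^k,{\cal F}_r(u))\qquad\mbox{for all }u\ge0, \]
and the right hand side is a polynomial in $u$. \qed

\subsection{Rational singularities}

\noindent{\em Proof of Proposition~\ref{prat}:}
A fraction of invariants that is integral over $B^G$ lies in $B$ and is
invariant. So $Q$ is normal.

Let $Y\to Q$ be a resolution. It is the blow-up of an ideal $I\subseteq B^G$
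\cite[II.7.17]{hartshorne}. Let $Z$ be an equivariant resolution of the blow-up
of $X$ along $IB$. Then:
\begin{enumerate}
\item $Z$ is projective over $X$, $H^0(Z)=B$, and $H^i(Z)=0$ for $i>0$, by (P1).
\item There is a dominant $G$-invariant morphism $\varphi:Z\to Y$ over $Q$.
\item $Z$ has an ample $G$-linearized line bundle $L$, since it arises from the
affine variety $X$ by blowing up invariant ideals.
\end{enumerate}

We may assume that $L$ has a nonzero invariant section. To arrange this, pass to
a power of $L$, and choose a nonzero finite dimensional $G$-submodule
$V\subseteq H^0(Z,L)$. Replace $Z$ by $Z\times\PP(V)$ and $L$ by
$L\boxtimes\cO(1)$. Properties 1--3 persist, and the identity in
$V\otimes V^*$ is an invariant section.

Apply (P2) to $A=\oplus_nH^0(Z,L^n)$. We get a nonempty open set
$Z^\circ\subseteq Z$ and a map $q:Z^\circ\to Y^\circ=\proj(A^G)$. The variety
$Y^\circ$ is projective over $\spec(A_0^G)=Q$. The restriction of $\varphi$ to
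$Z^\circ$ factors as $g\circ q$, for a morphism $g:Y^\circ\to Y$ over $Q$. This
$g$ is projective and dominant, hence surjective. Consider the commutative square
\[
\begin{array}{ccc}
H^i(Y)&\stackrel{\varphi^*}{\longrightarrow}&H^i(Z)\\
{\scriptstyle g^*}\downarrow\ \ &&\downarrow\\
H^i(Y^\circ)&\stackrel{q^*}{\longrightarrow}&H^i(Z^\circ).
\end{array}
\]
Here $q^*$ is injective by (P2), and $g^*$ by the lemma below. For $i>0$ we have
$H^i(Z)=0$, and therefore $H^i(Y)=0$. \qed

\begin{lemma}\label{lsurj}
If $g:Y^\circ\to Y$ is a projective surjection of varieties and $Y$ is smooth,
then $g^*:H^i(Y)\to H^i(Y^\circ)$ is injective.
\end{lemma}

\proof
The closure $Y_1$ of a closed point of the generic fibre of $g$ is finite and
\'etale, of some degree $s$, over a dense open subset of $Y$. In the $s$-fold
fibre power of $Y_1$ over $Y$, let $W$ be the closure of the set of orderings of
the fibres over this open subset. The symmetric group $S_s$ acts on $W$, and
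$W/S_s\to Y$ is projective and birational.

A resolution of $W/S_s$ is then a resolution of $Y$. So $H^i(Y)\to H^i(W/S_s)$
is injective by (P1). The map $H^i(W/S_s)\to H^i(W)$ is injective by (P2). Since
$W\to Y$ factors through $g$, the lemma follows. \qed

\section{Elementary proof for the plethysm constant}\label{selem}

For the plethysm constant, (a), (b) and (d) need no geometry. The construction
in Section~\ref{slinear} is the flag quiver device of Derksen and Weyman
\cite{dw}. The argument in Section~\ref{smodp} follows the tight closure proof
\cite{hh} of the Hochster--Roberts theorem, in the elementary form due to Knop
\cite[Section 6.5]{bh}. The degree bound there is also known; cf.\
\cite{hochster}.

\subsection{Reduction to a linear action}\label{slinear}

Let $E$ be a vector space, and $\lambda$ a partition of height $l$. Put
$E_i=\C^i$ for $i\le l$, and $E_{l+1}=E$. By Cauchy's formula,
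\[
A_\lambda(E):=\bigotimes_{i=1}^l\sym(E_i^*\otimes E_{i+1})
=\bigoplus_{\nu^1,\dots,\nu^l}\ \bigotimes_{i=1}^l
V_{\nu^i}(E_i)^*\otimes V_{\nu^i}(E_{i+1}).
\]
Let $K_\lambda=\prod_{i\le l}GL(E_i)$, with the character
$\chi_\lambda=\prod_i\det_i^{\lambda_i-\lambda_{i+1}}$.

The group $GL(E_i)$ acts on the factor
$V_{\nu^{i-1}}(E_i)\otimes V_{\nu^i}(E_i)^*$, where $\nu^0=0$. This factor
contains $\det^{-c}$ exactly when $\nu^i=\nu^{i-1}+(c^i)$, and then only once.
So the weight $\chi_\lambda^{-n}$ determines all the $\nu^i$, and forces
$\nu^l=n\lambda$. The semi-invariants of this weight thus form one copy of
$V_{n\lambda}(E)$, in a degree proportional to $n$.

Now take the polynomial ring
\[ B=A_\lambda(V_\mu(H))\otimes A_\pi((\C^m)^*)\otimes\C[y], \]
where $K=K_\lambda\times K_\pi$ acts on $y$ by $\chi_\lambda\chi_\pi$. Then
\[
S=B^K=\oplus_n\,y^n\,V_{n\lambda}(V_\mu(H))\otimes V_{n\pi}(H)^*,
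\qquad T=S^H=B^{K\times H}.
\]
The part of $T$ divisible by exactly $y^n$ has dimension
$a_{n\lambda,\mu}^{n\pi}$. It has total degree $\kappa n$, for a fixed
$\kappa\geq 1$. The action of $K\times H$ is defined over $\Q$, and so are the
invariants and the Reynolds operator.

\subsection{Reduction modulo $p$}\label{smodp}

\begin{prop}\label{pmodp}
Let $T\neq\Q$ be a finitely generated graded subalgebra of a polynomial ring
$\Q[x]$ in finitely many variables, with a $T$-linear retraction
$\sigma:\Q[x]\to T$. Let $\theta_1,\dots,\theta_r$ be an h.s.o.p.\ of $T$, of
degrees $a_1,\dots,a_r$. Then $T$ is free over $\Q[\theta]$, with a homogeneous
basis in degrees less than $\sum a_j$.
\end{prop}

\proof
It is enough to show that a homogeneous $z\in T$ lies in
$(\theta_1,\dots,\theta_i)T$ in each of two cases:
\begin{enumerate}
\item[(i)] $i<r$ and $\theta_{i+1}z\in(\theta_1,\dots,\theta_i)T$;
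\item[(ii)] $i=r$ and $\deg z\ge\sum a_j$.
\end{enumerate}
Case (i) makes $\theta$ a regular sequence, which gives freeness. Case (ii)
bounds the degrees of a basis.

Let $e_1=1,e_2,\dots,e_u$ be homogeneous generators of the $\Q[\theta]$-module
$T$, with $e_1,\dots,e_s$ a maximal independent subfamily. Some nonzero
homogeneous $c\in\Q[\theta]$ multiplies $T$ into
$\oplus_{j\le s}\Q[\theta]e_j$. Multiplying it by a power of $\theta_1$, we may
assume $\deg c\ge\max\deg e_j$.

By clearing denominators in finitely many equations, we find $D=\Z[1/\Delta]$
with the following properties. The module $T_D=\sum_{j\leq u}D[\theta]e_j$ is a
subring of $D[x]$. It contains $c$, $z$, and the coefficients of the relation in
(i). Finally, $cT_D\subseteq M:=\oplus_{j\le s}D[\theta]e_j$.

Let $p>\deg c$ be a prime not dividing $\Delta$, such that $c\neq0$ in
$\F_p[x]$. We claim that
\begin{equation}\label{efrob}
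cz^p\in(p,\theta_1^p,\dots,\theta_i^p)M .
\end{equation}
In case (i), raise the relation to the $p$-th power and multiply by $c$. This
puts $\theta_{i+1}^pcz^p$ in the right hand side of (\ref{efrob}). We may cancel
$\theta_{i+1}^p$, because $M/pM$ is free over the polynomial ring
$\F_p[\theta]$. In case (ii), the coordinates of $cz^p$ in $M$ are homogeneous
of degree at least $p\sum a_j$. Every monomial in $\theta$ of such a degree is
divisible by some $\theta_j^p$.

Pick a monomial $x^\beta$ occurring in $c$ modulo $p$. Define a linear map
$\psi$ on $\F_p[x]$ by $\psi(x^{\beta+p\alpha})=x^\alpha$, sending all other
monomials to zero. As $\deg c<p$, we have $\psi(g^pb)=g\,\psi(b)$ for all $g,b$,
and $\psi(c)$ is a nonzero constant. Applying $\psi$ to (\ref{efrob}) gives
$z\in(\theta_1,\dots,\theta_i)\F_p[x]$.

This membership amounts to solvability of one finite linear system, for the
coefficients of forms of degrees $\deg z-a_j$. The system is solvable modulo all
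large primes. Comparing ranks, it is solvable over $\Q$. So
$z=\sum_{j\le i}\theta_jb_j$ with $b_j\in\Q[x]$, and
$z=\sigma(z)=\sum_{j\le i}\theta_j\sigma(b_j)$. \qed

Apply this to the ring $T$ of Section~\ref{slinear}, and divide all degrees by
$\kappa$. We get the expression in Theorem~\ref{tmain} (d). Its numerator has
smaller degree than its denominator, which gives (a) and (b). Part (c) is
Proposition~\ref{prat} for the affine space $\spec(B)$. Thus the plethysm case
uses neither (P3) nor (P4).

\section{Saturated integer programming}\label{sip}

The algorithmic theorem of \cite{GCT6} (Theorems 1.4.1 and 3.1.1 there) also has
a short proof. Here we only streamline the original argument, and the
algorithmic inputs are essentially the same.

Let $P\subseteq\mathbb{R}^m$ be a well-described rational polytope, given by a
separation oracle. Let $f_P$ be its Ehrhart quasi-polynomial, with period $l$
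and constituents $f_1,\dots,f_l$. The {\em index} is the least $i$ with
$f_i\not\equiv0$, or zero if $P$ is empty. An integer $s\geq 0$ is a {\em
saturation index estimate} if $f_P(n)>0$ for every $n>s$ whose constituent is
not identically zero.

\begin{theorem}
(a) The index is computable in oracle-polynomial time. For nonempty $P$,
$f_i\not\equiv0$ iff the index divides $i$.

\noindent (b) Given a saturation index estimate $s$ and $n>s$, whether $nP$
contains an integer point can be decided in oracle-polynomial time.

\noindent (c) There is an oracle-polynomial time test for an integer point in
$P$ that is correct whenever $s=0$ is a valid estimate. In particular, it is
almost always correct on a family that is almost always strictly saturated.
\end{theorem}

\proof
In oracle-polynomial time one can test if $P$ is empty and, if it is not, find
independent integral equations $Ax=b$ for its affine hull
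\cite[Chapter 6]{gls}. A basis matrix $M$ of the lattice $A\Z^m$ can be found in
polynomial time \cite{kb}. Let $c$ be the least common denominator of $M^{-1}b$,
or $c=1$ if there are no equations. Then the lattice
$\Lambda=\{(x,n)\in\Z^{m+1}:Ax=nb\}$ has a point at height $n$ iff $c\mid n$.

If $f_i\not\equiv0$, then $f_P(n)>0$ for all large $n\equiv i\pmod l$. So $c$
divides both $l$ and $i$. Conversely, suppose $c\mid i$. Choose $w\in\Lambda$ at
height $i$. Choose $v\in\Lambda$ in the relative interior of the cone over
$P\times\{1\}$, at a height divisible by $l$. For all large $j$, the point
$w+jv$ lies in this cone, so $f_i\not\equiv0$.

Hence the index is $c$, which proves (a). For (b), test whether $c\mid n$. For
(c), test whether $c=1$. \qed

\begin{thebibliography}{99}\small
\bibitem{bhatt} B. Bhatt, Derived splinters in positive characteristic,
Compositio Math. 148 (2012).
\bibitem{bott} R. Bott, Homogeneous vector bundles, Ann. of Math. 66 (1957).
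\bibitem{boutot} J.-F. Boutot, Singularit\'es rationnelles et quotients par les
groupes r\'eductifs, Invent. Math. 88 (1987).
\bibitem{bh} W. Bruns, J. Herzog, {\em Cohen--Macaulay rings}, revised edition,
Cambridge, 1998.
\bibitem{dw} H. Derksen, J. Weyman, Semi-invariants of quivers and saturation
for Littlewood--Richardson coefficients, J. Amer. Math. Soc. 13 (2000).
\bibitem{flenner} H. Flenner, Rationale quasihomogene Singularit\"aten,
Arch. Math. 36 (1981).
\bibitem{greb} D. Greb, 1-rational singularities and quotients by reductive
groups, arXiv:0901.3539.
\bibitem{gls} M. Gr\"otschel, L. Lov\'asz, A. Schrijver, {\em Geometric
algorithms and combinatorial optimization}, Springer, 1988.
\bibitem{hartshorne} R. Hartshorne, {\em Algebraic geometry}, Springer, 1977.
\bibitem{hironaka} H. Hironaka, Resolution of singularities of an algebraic
variety over a field of characteristic zero, Ann. of Math. 79 (1964).
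\bibitem{hochster} M. Hochster, Math 711, lecture of November 2, 2005,
University of Michigan.
\bibitem{hh} M. Hochster, C. Huneke, Tight closure, invariant theory, and the
Brian\c{c}on--Skoda theorem, J. Amer. Math. Soc. 3 (1990).
\bibitem{kb} R. Kannan, A. Bachem, Polynomial algorithms for computing the Smith
and Hermite normal forms of an integer matrix, SIAM J. Comput. 8 (1979).
\bibitem{kollar} J. Koll\'ar, {\em Lectures on resolution of singularities},
Princeton, 2007.
\bibitem{km} J. Koll\'ar, S. Mori, {\em Birational geometry of algebraic
varieties}, Cambridge, 1998.
\bibitem{kovacs} S. Kov\'acs, A characterization of rational singularities,
Duke Math. J. 102 (2000).
\bibitem{ms} E. Meinrenken, R. Sjamaar, Singular reduction and quantization,
Topology 38 (1999).
\bibitem{GCT6} K. Mulmuley, Geometric complexity theory VI: the flip via
saturated and positive integer programming in representation theory and
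algebraic geometry, arXiv:0704.0229.
\bibitem{mfk} D. Mumford, J. Fogarty, F. Kirwan, {\em Geometric invariant
theory}, third edition, Springer, 1994.
\bibitem{sv} A. Szenes, M. Vergne, $[Q,R]=0$ and Kostant partition functions,
arXiv:1006.4149.
\bibitem{teleman} C. Teleman, The quantization conjecture revisited,
Ann. of Math. 152 (2000).
\bibitem{watanabe} K. Watanabe, Rational singularities with $k^*$-action, in
{\em Commutative algebra (Trento, 1981)}, Dekker, 1983.
\end{thebibliography}

\end{document}
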